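\documentclass[10pt,conference,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}\newcommand{\fd}{\mathfrak d}\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Trd}{Trd}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pdet}{pdet}\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Root discriminants determine the best multiblock minimum determinant and its gap to MIMO capacity}
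\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized minimum determinant of a multiblock lattice code certifies how close the code comes to the capacity of the MIMO block fading channel. This work finds the asymptotic value of its supremum $\delta(k,n)$ over all lattices with $n$ antennas and $k$ blocks. It is shown that $\delta(k,n)^{2/nk}$ equals $2/\rho_k$ up to a factor $(n\rho_k)^{O(1/n)}$, uniformly in $k$. Here $\rho_k$ is a minimal root discriminant in degree $2k$, corrected by the cost of one or two primes. The previous bounds differed by a factor of order $n$. Consequently the smallest gap to capacity that the determinant criterion can certify is $n\log n+\Theta(n)$, and number fields of bounded root discriminant are necessary for a constant gap once $n$ is large. For one block and all large $n$ the exact value $\delta(1,n)=\sqrt2\cdot7^{-n/4}$ is obtained.
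\end{abstract}

\section{Introduction}
The minimum determinant was introduced as a design criterion for space-time codes in \cite{TSC}. Luzzi and Vehkalahti \cite{LV15,LV17} showed that it also controls the distance to capacity when a lattice code with $n$ transmit antennas extends over many fading blocks. With division algebras over a class field tower they reached a gap of $n\log n+O(n)$ bits. They asked how far the method can be taken with the best lattices, that is, how large the optimal normalized minimum determinant $\delta(k,n)$ is. Their construction bounds $\delta(k,n)^{2/nk}$ from below by a constant along a sequence of $k$. The general upper bound comes from sphere packing \cite{LaV} and is of order $n$. If that were the true order, the term $n\log n$ would disappear.

In this work we prove that the arithmetic lower bound is the true one, with the correct constant as $n$ grows and uniformly in the number of blocks. No algebraic structure is assumed on the competing lattices.

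The closest earlier results concern orders in division algebras. The optimal orders over a given center were found in \cite{VHLR}, and bounds for all centers were given in \cite{LSV}, where the problem for general lattices was left open. An order has minimum determinant one, so only its volume matters. A general lattice in the same algebra can avoid small determinants through congruence conditions, of any depth and at any number of primes. Our main task is to bound what such conditions can gain against the density they cost.

Our proof has three steps. Ratner's theorem first places the lattice in a division algebra or in a Hermitian analogue. This step follows a well-known pattern, carried out for one block of real matrices by Kim and Oh \cite{KO}. Next, the local functional equations of \cite{GJ,KS} bound the bias of the determinant at each prime. Finally, Hecke $L$-functions turn these bounds into a lattice point of small determinant, in the spirit of Zimmert's work on ideal classes \cite{Zim}.

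We note that our constants are not optimized, and for small $n$ we do not improve on sphere packing. The converse concerns the determinant criterion, and hence worst-case minimum distance. It does not prevent lattices from reaching capacity by other means, as they do in \cite{CLB} when the fading statistics are known.

\section{Preliminaries}
Throughout, $C$ denotes an absolute constant that may change from line to line, $\log$ is binary, $N$ is the absolute norm of an ideal, and $\sigma=\Re s$.

\subsection{Channel model}
A codeword $X=(X_1,\dots,X_k)\in M_{n\times nk}(\C)$ is received as
$$Y_i=H_iX_i+W_i,\qquad i=1,\dots,k.$$
The receiver has $n_r\ge n$ antennas and knows the matrices $H_i$. The noise is complex Gaussian with unit variance, and codewords satisfy $\|X\|^2\le nk\,\mathsf{SNR}$.

\subsection{Minimum determinant and the gap to capacity}
All lattices $L\subset M_{n\times nk}(\C)$ have full rank $2n^2k$. Put $\pdet X=\prod_i\det X_i$ and
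$$\delta(L)=\frac{\inf_{X\in L\setminus\{0\}}|\pdet X|}{\Vol(L)^{1/2n}},\qquad \delta(k,n)=\sup_L\delta(L).$$
Since $\|X\|^2\ge nk|\pdet X|^{2/nk}$, Minkowski's theorem gives
\begin{equation}\label{mink}
\delta(k,n)^{2/nk}\le 2n .
\end{equation}

Suppose that $\frac1k\sum_i\log\det(H_i^\dagger H_i)$ tends to $\lambda>0$ in probability. By \cite[Sec.~IV]{LV17}, a family with $\delta(L_k)^{2/nk}\ge c$ achieves all rates below
$$\lambda+n\log\frac{\mathsf{SNR}}{n}-n\log\frac{4n}{\pi e\,c}.$$
The first two terms are the high-SNR expression for capacity. The best gap per antenna that the criterion can certify is therefore
$$\Gamma_n=\log\frac{4n}{\pi e\,c_n},\qquad c_n=\limsup_{k\to\infty}\delta(k,n)^{2/nk}.$$

\subsection{Main results}
\begin{definition}\label{beta}
Let $\beta_k$ be the least of the numbers
$$|d_K|\,N\fp_1\,N\fp_2\qquad\text{and}\qquad |d_K|\,N\fp\,(N\fd)^{1/2}.$$
Here $K$ runs over totally complex fields of degree $2k$, and $\fp_1\ne\fp_2$ are primes of $K$. In the second expression $\fd$ is the discriminant of a quadratic extension $K'/K$, and $\fp$ is a prime that splits in $K'$. Put $\rho_k=\beta_k^{1/2k}$ and $\rho_\infty=\liminf_k\rho_k$.
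\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $k\ge1$ and $n\ge2$,
$$\frac2{\rho_k}\le\delta(k,n)^{2/nk}\le\frac2{\rho_k}\,(n\rho_k)^{C/n}.$$
\end{theorem}

\begin{corollary}\label{gap}
We have $22.38<\rho_\infty<127$, and as $n\to\infty$,
$$\Gamma_n=\log n+\log\frac{2\rho_\infty}{\pi e}+O\Big(\frac{\log n}n\Big).$$
For each sufficiently large $n$, every family with $\inf_k\delta(L_k)^{2/nk}>0$ arises, as in Proposition~\ref{rigid}, from number fields of bounded root discriminant.
\end{corollary}

\begin{theorem}\label{single}
For all sufficiently large $n$ we have $\delta(1,n)=\sqrt2\cdot7^{-n/4}$. This value is attained by a maximal order in a division algebra over $\Q(\sqrt{-7})$ that is ramified only at the two primes above $2$.
\end{theorem}

\section{Lattices from Jordan division algebras}

\subsection{The algebras and their completions}
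Let $K$ be totally complex of degree $2k$. We refer to \cite{Reiner,KMRT} for the standard facts in this subsection.

\begin{definition}
A \emph{Jordan division algebra} $J$ of degree $n$ over $K$ will mean one of the following.
\begin{itemize}
\item \emph{Inner type}: a $K$-central division algebra of degree $n$. We then put $K'=K\times K$ and $\fd=\OO_K$.
\item \emph{Hermitian type}: the set of elements fixed by $\tau$ in a division algebra $B$ of degree $n$. Here the center $K'$ of $B$ is a quadratic extension of $K$ with discriminant $\fd$, and $\tau$ is an involution that induces the nontrivial automorphism of $K'/K$.
\end{itemize}
\end{definition}

In both cases $\dim_KJ=n^2$, and the reduced norm $\Nrd:J\to K$ vanishes only at $0$. At each of the $k$ infinite places fix an isomorphism of the completion with $M_n(\C)$ that takes $\Nrd$ to $\det$ and $1$ to $I$. It takes $\Trd(XY)$ to $\tr(XY)$, since this form can be read off from $\det(I+tX)$. Every $\Z$-lattice $L\subset J$ thus becomes a lattice in $M_{n\times nk}(\C)$. The square of its minimum determinant is
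$$M(L)=\min_{X\in L\setminus\{0\}}|N_{K/\Q}\Nrd X|.$$

Let $v$ be a finite place, with residue field of size $q_v$. There are two cases.
\begin{itemize}
\item[(a)] If $v$ splits in $K'$, then $J_v\cong M_{n/m_v}(D_v)$ for a division algebra $D_v$ of degree $m_v$ over $K_v$.
\item[(b)] Otherwise $J_v$ is isomorphic to the space of Hermitian $n\times n$ matrices over $K'_v$. We have $\Nrd X=\det X/\det h$ and $\Trd(XY)=\tr(h^{-1}Xh^{-1}Y)$ for a diagonal $h\in GL_n(K_v)$. We put $m_v=1$.
\end{itemize}
The least common multiple of the $m_v$ is $n$. Define
$$\Delta_v=q_v^{\,n^2(1-1/m_v)/2}(N\fd_v)^{n(n-1)/4},\qquad \Delta=\prod_v\Delta_v,\qquad \beta(J)=|d_K|\,\Delta^{2/n(n-1)}.$$
Put $b_v=q_v$ if $m_v>1$, and $b_v=N\fd_v$ otherwise. Then $\prod_vb_v\le\beta(J)^2$.

Choose an additive character $\psi_v$ of $K_v$ with conductor $\OO_v$, and give $J_v$ the measure that is self-dual for $\psi_v(\Trd XY)$. An $\OO_v$-lattice with basis $(y_i)$ then has volume $|\det(\Trd y_iy_j)|_v^{1/2}$. The \emph{standard lattice} $\Lambda_v$ is a maximal order in case (a), and consists of the matrices with integral entries in case (b). Its set of reduced norms is an ideal $\mathfrak c_v$, namely $\OO_v$ or $(\det h)^{-1}\OO_v$. Its Gram determinant gives
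\begin{equation}\label{standard}
\vol(\Lambda_v)\,\Delta_v\,(N\mathfrak c_v)^n=1 .
\end{equation}

A rational prime $p$ as a subscript indicates the product over all $v\mid p$. For a $\Z$-lattice $L\subset J$ let $L_p\subset J_p$ be its closure, and put $\mu_p=\vol(L_p)$ and $\mu=\prod_p\mu_p$. Each $\mu_p$ is an integral power of $\sqrt p$. For almost all $p$ we have $\Delta_p=1$, and $L_p$ is a product of standard lattices with $\mathfrak c_v=\OO_v$.

\subsection{Dense lattices}
\begin{proposition}\label{formula}
Put $\Theta(L)=M(L)(\mu\Delta)^{1/n}$. Then
\begin{equation}\label{delta}
\delta(L)^2=\Theta(L)\,2^{kn}\,|d_K|^{-1/2}\beta(J)^{-(n-1)/2}.
\end{equation}
Every $J$ contains a lattice with $\Theta(L)\ge1$. For every $n\ge2$ the least value of $\beta(J)$ is $\beta_k$.
\end{proposition}
\begin{IEEEproof}
Let $L=\bigoplus\OO_Ky_i$ and $g=|N_{K/\Q}\det(\Trd y_iy_j)|$. Then $\mu=g^{-1/2}$ and $\Vol(L)=(2^{-k}|d_K|^{1/2})^{n^2}g^{1/2}$. The product $\mu\Vol(L)$ is the same for commensurable lattices, and \eqref{delta} follows.

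The lattice with completions $\Lambda_v$ has $M(L)\ge\prod_vN\mathfrak c_v$. By \eqref{standard} it satisfies $\Theta(L)\ge1$.

The first number in Definition~\ref{beta} is $\beta(J)$ for the algebra with invariants $\pm1/n$ at $\fp_1,\fp_2$ \cite{VHLR}. For the second, take $B$ with invariants $\pm1/n$ at the two primes above $\fp$. Its corestriction to $K$ is trivial, so it has an involution $\tau$ of the required kind \cite[Thm.~3.1]{KMRT}.

Conversely, write
\begin{equation}\label{theta}
\beta(J)=|d_K|(N\fd)^{1/2}\prod_{m_v>1}q_v^{\theta_v},\qquad \theta_v=\frac{1-1/m_v}{1-1/n}\in[\tfrac12,1].
\end{equation}
We have $\sum\theta_v\ge1$, since a single place with $m_v>1$ must have $m_v=n$. This settles the Hermitian type.

For the inner type it suffices to show $\sum\theta_v\ge2$. The local invariants add up to zero, so the $m_v$ still have least common multiple $n$ when any one of them is omitted. The claim is then clear for two ramified places, and for four or more. For three places it holds if $\sum1/m_v\le1$. The remaining triples are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Among them only $(2,2,2)$ meets the condition on least common multiples, and its invariants do not add up to zero.
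\end{IEEEproof}

\begin{remark}
If $K'/K$ is unramified and a prime of least norm splits in $K'$, the Hermitian code pays for one prime only. Its value of $\delta$ then exceeds that of every order in a division algebra with center $K$.
\end{remark}

\subsection{Reduction to a local problem}
\begin{proposition}\label{rigid}
Let $n\ge3$, and let $L\subset M_{n\times nk}(\C)$ have $\delta(L)>0$. After multiplying each block by an invertible matrix, which does not change $\delta(L)$, the lattice $L$ is a $\Z$-lattice in a Jordan division algebra over a totally complex field of degree $2k$.
\end{proposition}

The proof is given in Appendix~\ref{apprigid}. The next lemma is a standard use of strong approximation; compare \cite{BR}.

\begin{lemma}\label{localglobal}
If $\nu\in K^*$ lies in $\Nrd(L_p)$ for every $p$, then $\nu\in\Nrd(L)$.
\end{lemma}
\begin{IEEEproof}
Let $\mathbf G$ be $SL_1(J)\times SL_1(J)$ acting by $X\mapsto aXb^{-1}$, or $SL_1(B)$ acting by $X\mapsto gX\tau(g)$. It is a simply connected semisimple $K$-group. The variety $\Nrd X=\nu$ is a homogeneous space of $\mathbf G$ with geometric stabilizer $SL_n$, and it has points over every completion. The Hasse principle holds for homogeneous spaces of simply connected groups with connected semisimple stabilizers \cite[Sec.~7]{Bor}. So there is a point $X_0\in J$.

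By Kneser's theorem, $H^1$ of the stabilizer vanishes at each finite place \cite[Thm.~6.4]{PR}. Hence $\mathbf G(K_v)$ is transitive on the local points. The finite adelic $g$ with $gX_0\in\prod_pL_p$ therefore form a nonempty open set. Since $K$ is totally complex, strong approximation \cite[Thm.~7.12]{PR} provides an element of $\mathbf G(K)$ in this set.
\end{IEEEproof}

\section{The determinant at a prime}

\subsection{The functional equation}
Fix $v$, and drop it from the notation in this subsection. Let $\pi$ be a uniformizer. Let $\eta$ be the character of $K_v^*$ attached to $K'_v/K_v$; it is trivial in case (a). For a unitary character $\chi$ with conductor $\ff(\chi)$, put $\LL(s,\chi)=(1-\chi(\pi)q^{-s})^{-1}$ if $\chi$ is unramified, and $\LL(s,\chi)=1$ otherwise. Tate's factor $\gamma(s,\chi)$ is a constant of modulus one times $N\ff(\chi)^{1/2-s}\LL(1-s,\chi^{-1})/\LL(s,\chi)$.

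For a locally constant, compactly supported $f$ on $J_v$ and $\sigma\ge0$, let
$$Z(f,\chi,s)=\int f(X)\chi(\Nrd X)|\Nrd X|^s\,dX .$$
This is a rational function of $q^{-s}$. With $\chi^*=\chi^{-1}\eta^{n-1}$, it satisfies
\begin{equation}\label{fe}
Z(\hat f,\chi^*,-n-s)=w\prod_{i=1}^n\gamma(s+i,\chi\eta^{i-1})\cdot Z(f,\chi,s),
\end{equation}
where $w$ is a constant of modulus one. In case (a) this is the Godement--Jacquet equation for the character $\chi\circ\Nrd$ \cite[Secs.~3--4]{GJ}. In case (b) it is due to Kudla and Sweet \cite[Sec.~3]{KS} for $h=I$, and a change of $h$ only multiplies $w$ by $\eta(\det h)^{n-1}$.

Let $I_v=\{m,2m,\dots,n\}$ and
$$P(f,\chi,s)=Z(f,\chi,s)\prod_{i\in I_v}\LL(s+i,\chi\eta^{i-1})^{-1}.$$

\begin{lemma}\label{poly}
$P(f,\chi,s)$ is a Laurent polynomial in $q^{-s}$. On the line $\sigma=-n$ we have $|P(\hat f,\chi^*,-n-s)|=\Delta_v(\chi)|P(f,\chi,s)|$, where $\Delta_v(\chi)$ depends only on the restriction of $\chi$ to $\OO_v^*$ and
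\begin{equation}\label{cond}
\Delta_v(\chi)\ge\Delta_v\max\big(1,N\ff(\chi)/b_v\big)^{n^2/2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
By \eqref{fe}, the ratio $P(\hat f,\chi^*,-n-s)/P(f,\chi,s)$ is a monomial in $q^{-s}$, which we now evaluate. If $m>1$ and $\chi$ is unramified, the factors that remain are
$$\LL(-s-i,\chi^{-1})/\LL(s+i,\chi)=-\chi(\pi)q^{-s-i},\qquad 1\le i\le n,\quad m\nmid i.$$
On $\sigma=-n$ their product has modulus $\Delta_v$. In all other cases only the conductors remain, and
$$\Delta_v(\chi)=N\ff(\chi)^{n(n+1)/4}\,N\ff(\chi\eta)^{n(n-1)/4}.$$
At least one of these two conductors is divisible by $\ff(\eta)=\fd_v$. They are equal if $N\ff(\chi)>N\fd_v$. This gives \eqref{cond}.

We prove the first claim by induction on $n/m$, the empty matrix being trivial. Suppose first that $f$ vanishes near $0$. Split it into functions with small support. After a substitution $X\mapsto aXb$ or $X\mapsto aXa^\dagger$, we may assume that the upper left entry $t$ is invertible on the support, and that $\chi(\Nrd t)$ and $|\Nrd t|$ are constant there. Take the Schur complement of $t$ as a new variable, and integrate out the first row and column. This expresses $Z(f,\chi,s)$ as a monomial times an integral of degree $n-m$, so the claim holds for $f$.

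For general $f$, the function $f(X)-f(\pi^{-1}X)$ vanishes near $0$. Its zeta integral is $(1-\chi(\pi)^nq^{-n(s+n)})Z(f,\chi,s)$. So $P(f,\chi,s)$ can have poles only on $\sigma=-n$. There it is a monomial times $P(\hat f,\chi^*,-n-s)$, which is regular.
\end{IEEEproof}

\subsection{Arbitrary lattices}
The lattice $L_p$ need not be a product over the places above $p$, but its indicator function is a finite sum of products. So Lemma~\ref{poly} applies to it. For a unitary character $\chi$ of $K_p^*$, denote the resulting functions by $Z_p(\chi,s)$ and $P_p(\chi,s)$. Put
$$\|x\|=\prod_{v\mid p}|x|_v,\qquad A_p=\prod_{v\mid p}\prod_{i\ge1}(1+q_v^{-i}).$$
Among the invertible fractional ideals of $\OO_p$ that are generated by a value of $\Nrd$ on $L_p$, call those of least norm \emph{top ideals}. For a top ideal $\fa$, let $z(\chi)$ be the integral of $\chi(\Nrd X)$ over the $X\in L_p$ such that $\Nrd X$ generates $\fa$.

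\begin{lemma}\label{bounds}
For $-n\le\sigma\le0$,
\begin{equation}\label{three}
|P_p(\chi,s)|\le A_p\,\mu_p\big(\mu_p\Delta_p(\chi)\big)^{\sigma/n}.
\end{equation}
Moreover,
\begin{equation}\label{top}
|z(\chi)|\le A_p\,\Delta_p(\chi)^{-1}(N\fa)^{-n}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $\sigma=0$, \eqref{three} is the trivial bound. The Fourier transform of the indicator function of $L_p$ has $L^1$-norm one. So Lemma~\ref{poly} gives the case $\sigma=-n$, and the three lines theorem gives the rest.

For unramified unitary $\omega$, the function $P_p(\chi\omega,s)$ is a Laurent polynomial in the variables $T_v=\omega_v(\pi_v)q_v^{-s}$. The coefficient that corresponds to $\fa$ is $z(\chi)$, since no ideal of smaller norm occurs in $Z_p$. Cauchy's estimate on the torus $|T_v|=q_v^n$ gives \eqref{top}.
\end{IEEEproof}

\subsection{Weights and their cost}
Give $K_p^*$ the Haar measure $d^\times x$ in which $\OO_p^*$ has mass one.

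\begin{definition}
A \emph{weight} at $p$ is a function $\alpha\ge0$ on $K_p^*$ that vanishes outside $\Nrd(L_p)$ and is invariant under an open subgroup of $\OO_p^*$. We require that, for every unitary $\chi$,
$$R_p(\chi,s)=\prod_{v\mid p}\LL_v(s,\chi_v)^{-1}\int\alpha(x)\chi(x)\|x\|^s\,d^\times x$$
converges for $\sigma>1$ and is a rational function of $p^{-s}$ without poles in $\sigma>0$. We also require $R_p(1,1)>0$. The \emph{cost} of $\alpha$ is
$$\cost(\alpha)=\sup_{\chi,\ \sigma=1/2}\left(N\ff(\chi)^4\,\frac{|R_p(\chi,s)|}{R_p(1,1)}\right)^2 .$$
\end{definition}

The image under $\Nrd$ of the measure on $L_p$ is invariant under the open group $\{a^n:a\in\OO_p^*,\ aL_p=L_p\}$. So it has an invariant density with respect to $\|x\|d^\times x$, and this density vanishes outside $\Nrd(L_p)$. We call it the \emph{natural weight}. For this weight,
\begin{equation}\label{natural}
R_p(\chi,s)=P_p(\chi,s-1)\prod_{v\mid p}\frac{\prod_{i\in I_v}\LL_v(s+i-1,\chi_v\eta_v^{i-1})}{\LL_v(s,\chi_v)},\qquad R_p(1,1)=\mu_p\prod_{v\mid p}(1-q_v^{-1}).
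\end{equation}

We shall use Rademacher's bound \cite[Thms.~4, 5]{Rad} for a primitive Hecke character of finite order with conductor $\ff$:
\begin{equation}\label{rad}
|\LL(s,\chi)|\le C^k(|d_K|N\ff)^{1/2}\,\frac{|s+1|^{k+1}}{|s-1|},\qquad \tfrac12\le\sigma\le\tfrac32 .
\end{equation}
Minkowski's bound $|d_K|\ge2^k$ lets us absorb any factor $C^k$ into a power of $|d_K|$.

\begin{proposition}\label{weights}
Let $n\ge20$. There are weights $\alpha_p$, equal to the indicator function of $\OO_p$ for almost all $p$, and numbers $t_p\ge1$ such that
$$\cost(\alpha_p)\le t_p(\mu_p\Delta_p)^{-1/n},\qquad \prod_pt_p\le(n\beta(J))^C .$$
\end{proposition}
\begin{IEEEproof}
For almost all $p$ we have $\Nrd(L_p)=\OO_p$ and $\mu_p\Delta_p=1$. The indicator function of $\OO_p$ then has cost one. At the other primes we take the natural weight.

\emph{A bound for every prime.} On $\sigma=1/2$, the factor at $v$ in the first formula of \eqref{natural} has modulus $\exp(O(q_v^{-3/2}))$ if $m_v=1$. If $m_v>1$ there is a further factor of at most $2\le b_v$. By \eqref{cond}, and by \eqref{three} at $\sigma=-1/2$, we may take
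\begin{equation}\label{crude}
t_p=\prod_{v\mid p}b_v^{10}(1-q_v^{-1})^{-C}.
\end{equation}
The product of these numbers over all primes diverges, so large primes need a finer argument.

\emph{Large primes.} Let $p>p_0=256^nk$, and suppose that $b_v=1$ for all $v\mid p$. Then $\Delta_p=1$, $A_p\le1+5k/p\le1.1$ and $P_p(1,0)\ge\frac34\mu_p$. We claim that on $\sigma=-1/2$,
\begin{equation}\label{fine}
N\ff(\chi)^4|P_p(\chi,s)|\le P_p(1,0)\,\mu_p^{-1/2n}\big(1+O(p^{-2})\big).
\end{equation}
By \eqref{natural}, this allows $t_p=\exp(Ckp^{-3/2})$. For ramified $\chi$ the claim follows from \eqref{cond} and \eqref{three}, because $N\ff(\chi)^{4-n/4}\le1/p$. Let $\chi$ be unramified.

In a $\Z_p$-basis of $L_p$, each of the at most $2k$ components of $\Nrd$ is a polynomial of degree $n$. Let $\fa$ be the ideal generated by the coefficients. All values lie in $\fa$. By the Schwartz--Zippel lemma, $\Nrd X$ generates $\fa$ for all $X$ outside a fraction $2nk/p$ of $L_p$. Thus $\fa$ is the top ideal, and $(1-2nk/p)\mu_p\le z(1)\le\mu_p$. Write
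$$P_p(\chi,s)=\chi(\fa)z(1)(N\fa)^{-s}+Q(\chi,s).$$
Only ideals of norm at least $pN\fa$ occur in $Q$. On $\sigma=0$ we have
$$|Q|\le\big(2nkA_p/p+A_p-1\big)\mu_p\le3nk\mu_p/p.$$
On $\sigma=-n$, Lemma~\ref{bounds} gives $|Q|\le2A_p\le3$.

The number $u=\mu_p(N\fa)^n$ is an integral power of $\sqrt p$, and it is less than $\sqrt p$ by \eqref{top}. There are two cases.

If $u\le p^{-1/2}$, the three lines theorem applied to $Q$ gives, on $\sigma=-1/2$,
$$|P_p(\chi,s)|\le\mu_p^{1-1/2n}\Big(p^{-1/4n}+2(3nk/p)^{1/2}\Big)\le\tfrac12\mu_p^{1-1/2n}.$$

If $u=1$, apply the maximum principle to $(pN\fa)^sQ$, which is a polynomial in $p^{-s}$. It gives $|Q|\le3\mu_p\,p^{-n-\sigma}(N\fa)^{-\sigma}$ for $\sigma\ge-n$. Hence $z(1)\le P_p(1,0)+3\mu_pp^{-n}$, and on $\sigma=-1/2$,
$$|P_p(\chi,s)|\le\mu_p^{-1/2n}\big(z(1)+3\mu_pp^{1/2-n}\big).$$
In both cases \eqref{fine} follows.

\emph{The product.} The primes just treated contribute at most $C^k$. For the others we use \eqref{crude} and $\prod b_v\le\beta(J)^2$. If such a prime exceeds $p_0$, then $\prod_{v\mid p}(1-q_v^{-1})^{-1}\le2\le\prod_{v\mid p}b_v$. The places with $p\le p_0<q_v$ have $q_v\ge p^2$, so they contribute at most $C^k$. Finally, by \eqref{rad},
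$$\prod_{q_v\le p_0}(1-q_v^{-1})^{-1}\le\zeta_K\Big(1+\frac1{\ln p_0}\Big)^6\le\big(C^k|d_K|\ln p_0\big)^6\le(n|d_K|)^C .$$
\end{IEEEproof}

\section{The optimal gap}

\subsection{The multiblock channel}
\begin{proposition}\label{global}
Let $\alpha_p$ be weights, equal to the indicator function of $\OO_p$ for almost all $p$. Then
$$M(L)\le|d_K|^C\prod_p\cost(\alpha_p).$$
\end{proposition}
\begin{IEEEproof}
The function $\alpha=\prod\alpha_p$ on the finite ideles $\mathbb A_f^*$ is invariant under a compact open subgroup $U$. Let $\chi$ run over the characters of the finite group $\mathbb A_f^*/K^*U$, and put
$$F(s)=\sum_\chi\LL(s,\chi)\prod_pR_p(\chi,s)=\sum_\chi\int_{\mathbb A_f^*}\alpha(x)\chi(x)\|x\|^s\,d^\times x\qquad(\sigma>1).$$
Almost all factors $R_p$ equal one. By orthogonality, $F(s)$ is a positive multiple of
$$\sum_{\nu\in K^*/(K^*\cap U)}\alpha(\nu)\,|N_{K/\Q}\nu|^{-s}.$$
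By Lemma~\ref{localglobal}, every $\nu$ that contributes has $|N_{K/\Q}\nu|\ge M=M(L)$. Therefore
$$\int_{\sigma=3/2}F(s)\,M^s\,s^{-k-2}\,ds=0 .$$

Move the contour to $\sigma=1/2$, as \eqref{rad} permits. The only pole crossed is that of $\zeta_K$ at $s=1$, with residue $\kappa$. Divide by $\prod_pR_p(1,1)$, and use \eqref{rad} and the definition of cost. We get
$$\kappa M\le C^k|d_K|^{1/2}M^{1/2}\prod_p\cost(\alpha_p)^{1/2}\sum_\chi N\ff(\chi)^{-7/2}.$$
At most $h_KN\ff$ characters have conductor $\ff$, so the last sum is at most $h_K\zeta_K(5/2)\le C^kh_K$. The class number formula and Friedman's bound $\mathrm{Reg}_K/w_K\ge0.09$ \cite{Fr} give $h_K/\kappa\le C|d_K|^{1/2}$. The claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
The lower bound follows from Proposition~\ref{formula}, since $|d_K|\le\beta(J)$.

For the upper bound let $n\ge20$ and $\delta(L)>0$. By Proposition~\ref{rigid}, $L$ lies in some $J$. Propositions~\ref{weights} and~\ref{global} give $\Theta(L)\le(n\beta(J))^C$. Put $\rho=\beta(J)^{1/2k}$. Then \eqref{delta} yields
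\begin{equation}\label{each}
\delta(L)^{2/nk}\le\frac2\rho\,(n\rho)^{C/n}.
\end{equation}
We may assume $C\ge20$. For $n\ge C$ the right side does not increase with $\rho$, and $\rho\ge\rho_k$. For $n<C$ the theorem follows from \eqref{mink}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{gap}]
Odlyzko's bound gives $\rho_\infty\ge4\pi e^\gamma>22.38$, where $\gamma$ is Euler's constant \cite{Od}. For $n>C$, Theorem~\ref{main} gives
$$\frac2{\rho_\infty}\le c_n\le\frac2{\rho_\infty}(n\rho_\infty)^{C/n},$$
where $\rho_\infty$ is finite by the construction of \cite{LV15}. This proves the formula for $\Gamma_n$. By \cite[Sec.~III]{LV17} we have $c_n\ge2/(23^{1/10}\cdot92.4)$ for all $n$, so $\rho_\infty<127$. The last assertion follows from \eqref{each}, because $|d_K|^{1/2k}\le\rho$.
\end{IEEEproof}

\subsection{The single block channel}
\begin{IEEEproof}[Proof of Theorem~\ref{single}]
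The algebra in the statement has $\beta(J)=28$, and its maximal orders have $\Theta=1$. By \eqref{delta} they attain $\delta^2=2\cdot7^{-n/2}$. Suppose that $n$ is large and that a lattice $L\subset J$ does better. Then $\beta(J)<29$ by \eqref{each}.

\emph{Step 1: the algebra.} Suppose that $J$ is Hermitian. By \eqref{theta}, $\beta(J)\ge q|d_{K'}|^{1/2}$, where $q$ is the norm of a prime of $K$ that splits in $K'$. The totally complex quartic fields with discriminant below $225$ have discriminants $117$, $125$, $144$ and $189$ \cite{God}. So $q=2$, and $K'$ is one of these fields. Since $d_K^2$ divides $d_{K'}$, we get $K=\Q(i)$ and $K'=\Q(\zeta_{12})$. But $1+i$ is inert in this field.

Thus $J$ is of inner type. By \eqref{theta}, $\beta(J)$ is at least $36$, $40$ and $32$ for $d_K=-3$, $d_K=-4$ and $|d_K|\ge8$ respectively. So $K=\Q(\sqrt{-7})$. A ramified odd prime would give $\beta(J)\ge28\sqrt{7/2}$. Hence $J$ is ramified exactly at the two primes above $2$, with $m_v=n$ there, and $\beta(J)=28$. It remains to show $\Theta(L)\le1$.

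\emph{Step 2: the top ideals satisfy $u_p:=\mu_p\Delta_p(N\fa)^n\le1$.} We claim that on every coset $X+S$ of a $\Z_p$-lattice $S\subset J_v$,
$$\max|\Nrd|_v^n\ge\Delta_v\vol(S).$$
If $v\mid2$, this holds because $|\Nrd|_v$ is an absolute value on the division algebra $J_v$.

For $J_v=M_n(K_v)$ we adapt the pivot argument of Meshulam \cite{Me}. Order the matrix positions lexicographically. Let $S_{ij}$ be the group of $(i,j)$ entries of those elements of $S$ whose earlier entries vanish, and let $a_{ij}$ be a largest element of $S_{ij}$. Then $\vol(S)=\prod\vol(S_{ij})\le\prod|a_{ij}|_v$. So some cyclic shift $\phi$ has $\prod_i|a_{i\phi(i)}|_v\ge\vol(S)^{1/n}$. Choose $y_i\in S$ with first nonzero entry $a_{i\phi(i)}$, in position $(i,\phi(i))$. Multilinearity in the rows gives
$$\sum_{E\subset\{1,\dots,n\}}(-1)^{|E|}\det\Big(X+\sum_{i\in E}y_i\Big)=\pm\prod_ia_{i\phi(i)},$$
and the claim follows.

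If two places lie above $p$, apply the claim first to the projection of $L_p$ to one of them, and then to the fiber over a maximizing point. This gives $u_p\le1$.

\emph{Step 3: some top ideal has $z(1)\ge8^{-n}\mu_p$.} The polynomial $g=N_{K/\Q}\circ\Nrd$ has degree $2n$, so its $(2n+1)$-fold differences vanish. Take such a difference at a point where $|g|_p$ is maximal, with independent uniform increments in $L_p$. The maximum must be attained at another vertex, and each other vertex is uniformly distributed. Hence it is attained on a fraction at least $2^{-2n-1}$ of $L_p$.

If $p$ does not split, there is one top ideal. If $p$ splits, let $r_1,r_2$ be the largest absolute values of the two components of $\Nrd$ on $L_p$. Restrict $g$ to a line through two points where $r_1$ and $r_2$ are attained. Gauss's lemma and interpolation at $0,\dots,2n$ give $\max|g|_p\ge|(2n)!|_p\,r_1r_2\ge p^{-2n}r_1r_2$. So there are at most $2n+1$ top ideals, and one of them carries mass at least $8^{-n}\mu_p$. Call it $\fa_p$.

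\emph{Step 4: the values that generate $\fa_p$.} On the generators $x$ of $\fa_p$, the natural weight is a positive multiple of $\sum_\chi\bar\chi(x)z(\chi)/z(1)$. Here $\chi$ runs over the characters of $\OO_p^*$, extended in any way to $K_p^*$. We have $A_p<6$, and a ramified character of $\Q_2^*$ has conductor of norm at least $4$. So \eqref{cond}, \eqref{top} and Step~3 give
$$|z(\chi)|/z(1)\le6\cdot8^n\,u_p^{-1}N\ff(\chi)^{-n^2/4}.$$
Define the integer $a=a_p\ge0$ by $p^{-(a+1)n^2/8}<u_p\le p^{-an^2/8}$. At most $p^{2t}$ characters have $N\ff(\chi)=p^t$. For large $n$, the characters with $t>a$ therefore contribute at most $u_p^{-1}p^{-(a+1)n^2/8}<1$ in absolute value.

If $a=0$, only the trivial character remains, and every generator of $\fa_p$ lies in $\Nrd(L_p)$. If $a\ge1$, the remaining characters are trivial on $1+p^a\OO_p$, and their sum is real with mean one. So $\Nrd(L_p)$ contains a coset $x(1+p^a\OO_p)$, where $x$ generates $\fa_p$.

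\emph{Step 5: conclusion.} Suppose that $a_p=0$ for all $p$. The ideal $\prod\fa_p$ is principal, since $h_K=1$. Its generator lies in $\Nrd(L)$ by Lemma~\ref{localglobal}. Hence $\Theta(L)\le\prod u_p^{1/n}\le1$.

Otherwise pick $p$ with $a\ge1$. In Proposition~\ref{weights}, replace $\alpha_p$ by the indicator function of $x(1+p^a\OO_p)$. Only characters with $N\ff(\chi)\le p^{2a}$ contribute to its cost. For them, $|R_p(\chi,s)|/R_p(1,1)\le12(N\fa_p)^{1/2}$ on $\sigma=1/2$. For $n\ge128$ the cost is therefore at most
$$144\,p^{16a}N\fa_p=144\,p^{16a}u_p^{1/n}(\mu_p\Delta_p)^{-1/n}\le2^{24-n/8}(\mu_p\Delta_p)^{-1/n}.$$
Proposition~\ref{global} now gives $\Theta(L)\le(28n)^C2^{24-n/8}$, which is less than one for large $n$. In both cases we have a contradiction.
\end{IEEEproof}

\appendices
\section{Proof of Proposition~\ref{rigid}}\label{apprigid}
Write $V=M_{n\times nk}(\C)=V_1\oplus\dots\oplus V_k$. Let $G$ be the group of maps $X\mapsto(a_iX_ib_i)_i$ with $a_i,b_i\in SL_n(\C)$, and let $\mathfrak g$ be its Lie algebra. The group $G$ is generated by unipotent one-parameter subgroups. By Ratner's theorem \cite{Rat}, the closure of $GL$ in the space of lattices is an orbit $HL$. Here $H\supset G$ is closed and connected, and the stabilizer of $L$ is a lattice in $H$. The minimum determinant cannot drop in a limit of lattices, so
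\begin{equation}\label{nonzero}
\pdet(hX)\ne0\qquad(h\in H,\ X\in L\setminus\{0\}).
\end{equation}

\emph{The Lie algebra $\mathfrak h$ of $H$.} The complexification of $V$ is the sum of the $2k$ modules $V_i,\bar V_i$. Each is acted on by its own factor $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ of $\mathfrak g_\C$. The endomorphisms of this sum decompose into
\begin{itemize}
\item the scalars on each summand, and the simple factors of $\mathfrak g_\C$;
\item one module $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ for each summand;
\item the spaces of maps from one summand to another.
\end{itemize}
For $n\ge3$ the nontrivial irreducible modules in this list are pairwise non-isomorphic. So $\mathfrak h_\C$ is the sum of some of them and a space of scalars. It is also stable under complex conjugation.

Fix $X\in L\setminus\{0\}$. Suppose that $\mathfrak h_\C$ contains a space of maps from block $i$ to a different block $j$. Then $\mathfrak h$ contains all linear, or all antilinear, maps $T:V_i\to V_j$. Choosing $TX_i=-X_j$, we see that $\exp T=1+T$ violates \eqref{nonzero}.

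Suppose that $\mathfrak h_\C$ contains $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ in block $i$, or the maps between $V_i$ and $\bar V_i$. Then $\mathfrak h$ contains $\mathfrak{sl}_\C(V_i)$, in the second case by taking brackets. So $H$ can move $X_i$ to a singular matrix, which again violates \eqref{nonzero}. Hence $\mathfrak g\subset\mathfrak h\subset\mathfrak g\oplus\C^k$.

\emph{Rationality.} Use $\Q L$ as the rational structure on $V$. The Zariski closure of the stabilizer of $L$ in $H$ is defined over $\Q$. By the Borel density theorem, it contains every unipotent element of $H$ \cite[Sec.~4.7]{Mo}. It is contained in the algebraic group $G\cdot(\C^*)^k$. Its derived Lie algebra is therefore $\mathfrak g$, and $\mathfrak g$ is defined over $\Q$.

The commutant $\C^k$ of $\mathfrak g$ is then also defined over $\Q$. Its rational points form a commutative algebra $K$ with $K\otimes\R=\C^k$. A nontrivial idempotent of $K$ would produce a nonzero element of $L$ with a zero block. So $K$ is a totally complex field of degree $2k$, and $J=\Q L$ has dimension $n^2$ over $K$.

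\emph{The norm form.} Consider the real polynomial maps $\Phi:V\to K\otimes\R$ of degree $n$ that are annihilated by $\mathfrak g$ and satisfy $\Phi(aX)=a^n\Phi(X)$ for $a\in K$. These are rational linear conditions. The second one forces $\Phi_i$ to be holomorphic and to depend on $X_i$ alone. The first then gives $\Phi_i=c_i\det X_i$.

Take a nonzero rational solution, and divide it by its value at some $X_0\in L\setminus\{0\}$. Replace $L$ by $X_0^{-1}L$, block by block. Now $I\in J$, and $X\mapsto(\det X_i)_i$ maps $J$ to $K$. So $J$, with this form and the point $I$, is a $K$-form of $(M_n,\det,I)$.

By Frobenius's theorem, the automorphism group of this triple is $PGL_n\rtimes\Z/2$. Galois descent then identifies $J$ with either a central simple $K$-algebra, or the symmetric elements of a central simple algebra with unitary involution \cite{Wat}, \cite[Sec.~29]{KMRT}. The form becomes the reduced norm. If the algebra were not a division algebra, $J$ would contain an idempotent other than $0$ and $1$; in the unitary case one is obtained by diagonalizing a Hermitian form. This idempotent has norm zero, contrary to \eqref{nonzero}. \hfill$\square$

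\section{Geometry of numbers for the determinant}
In classical terms, $\delta(k,n)^{-2n}$ is the critical determinant of the star body $|\pdet X|\le1$. By \cite[Sec.~III]{LV17}, $nk\,\delta(L)^{2/nk}$ is also the infimum of the Hermite invariants of $HL$ over all fading realizations with $\pdet H=1$. Good lattices in dimension $2n^2k$ have Hermite invariant of order $n^2k$. Theorem~\ref{main} thus says that every lattice is a factor of order $n$ short of this on some realization.

Under the generalized Riemann hypothesis, every $K$ has two primes of norm $O((\ln|d_K|)^3)$. In that case $\rho_\infty$ is the lower limit of the root discriminants of totally complex fields. Finding $\lim_nc_n$ is then the same problem as finding the best asymptotic discriminant bound.

We leave two questions open. The orders of \cite{VHLR} give $\delta(1,n)^4\ge\max(12\cdot9^{-n},\,4\cdot7^{-n})$ for every $n$, and we do not know whether equality holds below the threshold of Theorem~\ref{single}. We also do not know whether constellations that are not lattices can avoid the factor $n$.

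\end{document}
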